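\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm, booktabs, enumitem, hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\rc}{\rho_{\mathrm c}}
\newcommand{\ls}{\lambda_{\mathfrak s}}
\newcommand{\lj}{\lambda_{\mathrm J}}
\newcommand{\Ch}{\mathsf{Ch}}
\newcommand{\cU}{\mathcal{U}}
\DeclareMathOperator{\tr}{tr}

\title[Sharp asymptotics for activated random walk]{Sharp asymptotics for the critical density of activated random walk in dimensions one and two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the critical density of activated random walk on $\Z$ with sleep rate $\lambda$ satisfies $\frac1{78}e^{-2\lambda}\le 1-\rc\le e^{-2\lambda}$ for every $\lambda>0$. The best previous upper bound on $1-\rc$ was superpolynomial decay as $\lambda\to\infty$. On $\Z^2$ we find the leading term in both regimes: $1-\rc\sim\pi/(\lambda\log\lambda)$ as $\lambda\to\infty$, and $\rc\sim\pi^{-1}\lambda\log(1/\lambda)$ as $\lambda\to0$. The order of the critical density at both extremes is now known in every dimension.
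\end{abstract}
\maketitle

\section{Introduction}

In activated random walk (ARW) on $\Z^d$, each particle is either active or asleep. An active particle jumps at rate $1$ according to a translation-invariant kernel $P$, with $P(0,0)<1$. When it is alone on its site, it also goes to sleep at rate $\lambda>0$. A sleeping particle does nothing until another particle steps on its site and wakes it. The model is one of the standard candidates for self-organized criticality, and is surveyed in \cite{Ro}.

Start from an ergodic configuration of active particles with density $\rho$. There is a \emph{critical density} $\rc\in(0,1]$, not depending on the initial law, such that the system almost surely fixates if $\rho<\rc$ and almost surely stays active if $\rho>\rc$ \cite{RS,RSZ,Ro}. We write $\rc(\Z^d,P,\lambda)$ for it, and $\rc(\Z^d,\lambda)$ when $P$ is simple symmetric random walk.

Kaufman and Meisel \cite{KM} found the first-order behavior of $\rc$ as $\lambda\to0$ and as $\lambda\to\infty$ for all transient walks. For simple random walk, three cases remained in which even the order was unknown: high sleep rate on $\Z$, and both regimes on $\Z^2$. We settle all three.

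\subsection{Results}

Table~\ref{tab:results} compares our results with earlier ones. The main theorem of \cite{KM} is that $1-\rc(\Z,\lambda)=o(\lambda^{-n})$ for every $n$. It leaves open the question, raised by Forien, of whether the decay is exponential. We show that it is, and we determine $1-\rc$ up to a constant factor at every sleep rate.

\begin{table}[ht]
\centering
\begin{tabular}{llll}
\toprule
$d$ & Known lower bound & Known upper bound & This paper\\
\midrule
\multicolumn{4}{c}{Low sleep rate: $\rc(\Z^d,\lambda)$ as $\lambda\to0$}\\
\midrule
$2$ & $\Omega(\lambda\log\lambda^{-1})$ & $O(\lambda\log^a\lambda^{-1})$ & $\sim\pi^{-1}\lambda\log\lambda^{-1}$\\
\midrule
\multicolumn{4}{c}{High sleep rate: $1-\rc(\Z^d,\lambda)$ as $\lambda\to\infty$}\\
\midrule
$1$ & $e^{-O(\lambda)}$ & $o(\lambda^{-n})$ for all $n$ & $\Theta(e^{-2\lambda})$\\
$2$ & $\Omega(1/(\lambda\log^2\lambda))$ & $O(1/(\lambda\log\lambda))$ & $\sim\pi/(\lambda\log\lambda)$\\
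\bottomrule
\end{tabular}
\medskip
\caption{The known bounds are from \cite{AFG,HRR,KM}. The exponent $a$ is an unspecified constant.}
\label{tab:results}
\end{table}

\begin{theorem}\label{thm:d1}
For every $\lambda>0$,
\[
\tfrac1{78}\,e^{-2\lambda}\le 1-\rc(\Z,\lambda)\le e^{-2\lambda}.
\]
\end{theorem}

In two dimensions we also obtain the constant.

\begin{theorem}\label{thm:d2}
As $\lambda\to\infty$,
\[
\rc(\Z^2,\lambda)=1-\frac{\pi+o(1)}{\lambda\log\lambda}.
\]
\end{theorem}

For low sleep rates, let $\ls=\lambda/(1+\lambda)$ and $\lj=1/(1+\lambda)$. With $(X_n)$ a $P$-walk from the origin, set
\[
q(u)=u\sum_{n\ge0}(1+u)^{-n-1}\,\P(X_n=0).
\]
This is the probability that a lone particle with sleep rate $u$ falls asleep where it started.

\begin{theorem}\label{thm:low}\leavevmode
\begin{enumerate}[label=(\roman*)]
\item For every walk $(\Z^d,P)$ and all $\lambda,t>0$,
\[
\rc(\Z^d,P,\lambda)\le\frac1{\log(1+t)}\int_0^{t\ls}\frac{q(u)}u\,du.
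\]
\item As $\lambda\to0$, \ $\rc(\Z^2,\lambda)=\big(\pi^{-1}+o(1)\big)\lambda\log(1/\lambda)$.
\end{enumerate}
\end{theorem}

\subsection{Prior results}

\subsubsection{Low sleep rate}
Asselah, Rolla and Schapira \cite{ARS} proved $\rc(\Z,\lambda)=\Theta(\sqrt\lambda)$. On $\Z^2$, Asselah, Forien and Gaudilli\`ere \cite{AFG} predicted the order $\lambda\log\lambda^{-1}$ and proved an upper bound with a larger power of the logarithm. Kaufman and Meisel \cite[Lemma~4]{KM} showed that every walk satisfies
\begin{equation}\label{eq:KMlow}
\rc(\Z^d,P,\lambda)\ge q(\lambda).
\end{equation}
The lower bound in Theorem~\ref{thm:low}(ii) is an evaluation of \eqref{eq:KMlow}. The upper bound is new.

\subsubsection{High sleep rate}
Rolla and Sidoravicius \cite{RS} proved $\rc(\Z,\lambda)\ge\ls$. Hoffman, Richey and Rolla \cite{HRR} proved $1-\rc(\Z,\lambda)\ge e^{-C\lambda}$ for some $C$ and all large $\lambda$. Both halves of Theorem~\ref{thm:d1} are new.

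On $\Z^2$, the bound $1-\rc\ge c/(\lambda\log^2\lambda)$ is from \cite{AFG}. In the other direction, it is shown in \cite[Section~6.1.2]{KM} that for every ball $B_r$ centered at the origin,
\begin{equation}\label{eq:KMhigh}
1-\rc\le\frac1{\lambda\,G_{B_r}(0,0)}+\frac{|B_r|}{\lambda^2},
\end{equation}
where $G_{B_r}$ is the Green's function of the walk killed on leaving $B_r$. One half of Theorem~\ref{thm:d2} follows from \eqref{eq:KMhigh} by choosing $r$ well. The new half is the upper bound on $\rc$.

\subsection{Extensions}

Suppose that $q(u)/u$ is slowly varying at $0$. Karamata's theorem, Theorem~\ref{thm:low}(i) with $t\downarrow0$, and \eqref{eq:KMlow} then give $\rc\sim q(\lambda)$ as $\lambda\to0$. This covers all transient walks and all centered, genuinely two-dimensional walks of finite variance. For simple random walk on $\Z$ we have $q(u)=\sqrt{u/(u+2)}$, and $t=4$ gives $\rc(\Z,\lambda)\le1.76\sqrt\lambda$, an explicit form of the upper bound in \cite{ARS}.

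We do not determine the leading constants on $\Z$. In particular, we do not prove that $e^{2\lambda}(1-\rc(\Z,\lambda))$ converges as $\lambda\to\infty$. We have not optimized the constant $78$.

\subsection{Organization}

Section~\ref{sec:overview} outlines the arguments, and Section~\ref{sec:sitewise} sets up the site-wise representation. Section~\ref{sec:weak} proves the comparison inequality behind all our upper bounds on $\rc$. Theorem~\ref{thm:low} is proved in Section~\ref{sec:low}, and Theorems~\ref{thm:d2} and~\ref{thm:d1} in Section~\ref{sec:high}.

\section{Proof overview}\label{sec:overview}

We work with the stationary state of ARW in a finite set, which Levine and Liang \cite{LL} showed can be sampled by stabilizing one active particle per site. Our main tool is Lemma~\ref{lem:sink}: the stationary law is at most $G(x,x)$ times the stationary law of the system in which $x$ is a sink. It refines Taggi's bound \cite{Ta} on the number of chances in the weak stabilization scheme of Stauffer and Taggi \cite{ST}.

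The proof sums over the possible values of the odometer at $x$. Sums over odometer values constrained by mass balance go back to Basu, Ganguly and Hoffman \cite{BGH}. Johnson, Junge and Meisel \cite{JJM} use a union bound over boundary inputs to compare stationary states on nested intervals, at a polynomial cost. Here the sum is evaluated exactly, so the comparison can be repeated at a positive density of sites.

\subsection{Proof sketch}

Applying Lemma~\ref{lem:sink} at each site of a set $A$ bounds the probability that $A$ is occupied by a determinant. This gives Theorem~\ref{thm:low}.

For high sleep rates we apply the lemma along a grid, which cuts the lattice into independent cells. We keep the sites near the grid permanently occupied, as in the transit regions of \cite{HRR}, and then the total cost is only a constant per cell. It remains to show that one cell is likely to contain many holes. On $\Z^2$ we do this by a second-moment argument built on the carpet procedure of \cite{KM}. On $\Z$ we show that a cell of length a large multiple of $e^{2\lambda}$ is rarely full.

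The bound $\rc(\Z,\lambda)\ge1-e^{-2\lambda}$ has a separate proof. Like \cite{RS}, it builds a stabilizing sequence of acceptable topplings. We always topple the leftmost active particle, and we force it to come back whenever it steps right. The Bernoulli configuration of density $\rho$, seen from this particle, turns out to be stationary. The number of sleeping particles then has drift proportional to $\lambda+\frac12\log(1-\rho)$, which is the source of the exponent $2\lambda$.

\section{The site-wise representation}\label{sec:sitewise}

We follow \cite[Section~2]{Ro}. Each site carries an independent i.i.d.\ stack of instructions. An instruction says ``sleep'' with probability $\ls$, and otherwise prescribes a jump of the walk. \emph{Toppling} a site executes its first unused instruction, and a sleep instruction has no effect if several particles are present. A toppling is \emph{legal} if the site holds an active particle. It is \emph{acceptable} if the site holds any particle, which is woken first if necessary. The \emph{odometer} counts the topplings at each site. We use the following standard facts, in which $V$ is finite.

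\begin{itemize}
\item \emph{Abelian property.} All legal sequences in $V$ that stabilize $V$ have the same odometer and the same outcome.
\item \emph{Least action} \cite[Lemma~2.1]{Ro}. The odometer of an acceptable sequence that stabilizes $V$ is at least that of any legal sequence in $V$.
\item \emph{Fixation and conservation of mass} (\cite{AG,RT}; see \cite[Section~3]{KM}). Let $\eta$ be an i.i.d.\ active configuration of density $\rho$. If, with positive probability, the odometer at the origin stays bounded as $V\nearrow\Z^d$, then the system fixates almost surely. If it fixates, the probability that the origin is occupied after stabilizing $V$ tends to $\rho$ as $V\nearrow\Z^d$.
\end{itemize}

To \emph{follow} a particle is to keep toppling the site where it currently is. A followed particle performs a random walk, and the topplings are legal as long as it shares its site with another particle. At any stopping time of a toppling procedure, the unused instructions are fresh i.i.d.\ stacks.

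We need ARW for general killed walks. Let $Q$ be a substochastic matrix on a finite set $V$ with $Q^n\to0$. Missing mass corresponds to killing, and $Q(x,x)>0$ is allowed. Write $G_Q=(I-Q)^{-1}$. For $U\subseteq V$ we define two kernels on $U$:
\begin{itemize}
\item the \emph{restriction} $Q_U$, which is the walk killed on leaving $U$;
\item the \emph{trace} $Q^U$, which is the walk observed only at its visits to $U$.
\end{itemize}
For finite $W\subset\Z^d$, we write $P_W$ for the restriction of $P$ and $G_W$ for $G_{P_W}$.

Let $\one_V$ consist of one active particle at each site. Let $S\subseteq V$ be the set of sites that are occupied after stabilizing $\one_V$. We denote its law by $\mu_Q$ and the corresponding expectation by $\E_Q$. Sites outside $S$ are \emph{holes}. Their number $H=|V|-|S|$ is also the number of killed particles.

The next bound is known in various forms; see \cite[Lemmas~3 and~6]{Fo}.

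\begin{prop}\label{prop:link}
For any sequence of cubes $V\subset\Z^d$ with side length tending to infinity,
\[
\rc\le\liminf\frac{\E_{P_V}|S|}{|V|},\qquad\text{equivalently}\qquad 1-\rc\ge\limsup\frac{\E_{P_V}H}{|V|}.
\]
\end{prop}

\begin{proof}
Let $\eta$ be i.i.d.\ Bernoulli with density $\rho<\rc$. By conservation of mass and translation invariance, stabilizing $\eta$ in $V$ leaves $(\rho+o(1))|V|$ particles on average. One acceptable way to stabilize $\one_V$ is to follow each particle of $\one_V-\eta|_V$ until it leaves $V$, and then to stabilize $\eta$. By least action, the legal stabilization of $\one_V$ kills no more particles than this. So $\E_{P_V}|S|\ge(\rho+o(1))|V|$.
\end{proof}

\section{Weak and strong stabilization}\label{sec:weak}

In the \emph{weak stabilization} with respect to $B\subseteq V$, a site of $B$ is toppled only when it holds at least two particles. In the \emph{strong stabilization} with respect to a site $x$, that site is toppled, acceptably, whenever it holds a particle. All other sites follow the usual rule. Both procedures are abelian \cite{ST,Ro}. The argument for the next lemma is that of \cite{LL}.

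\begin{lemma}\label{lem:trace}
Let $U\subseteq V$.
\begin{enumerate}[label=(\alph*)]
\item Weakly stabilizing an active configuration $\eta\ge\one_V$ with respect to $V\setminus U$ leaves one active particle at each site of $V\setminus U$. The occupied subset of $U$ has law $\mu_{Q^U}$.
\item The law $\mu_Q$ is preserved by adding an active particle at any site and stabilizing.
\item $\E_QH\ge\E_{Q^U}H$.
\end{enumerate}
\end{lemma}

\begin{proof}
First follow each particle of $\eta-\one_V$ until it is killed. This is allowed because every site holds another particle, and it leaves $\one_V$. From then on, whenever a particle jumps from $U$ to $V\setminus U$, follow it until it returns to $U$ or is killed. On $U$ we see ARW with kernel $Q^U$, which proves (a). Part (b) follows from (a) with $U=V$ and the abelian property. For (c), weak stabilization is a legal sequence of topplings, so it kills no more particles than full stabilization does.
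\end{proof}

\subsection{Chances}

Fix $x\in V$ and put $U=V\setminus\{x\}$. As in \cite{ST,Ta}, we strongly stabilize $\one_V$ with respect to $x$ in rounds. First weakly stabilize with respect to $x$. As long as $x$ is occupied, perform a \emph{jump-out}, that is, topple $x$ until a jump instruction is executed, and then weakly stabilize again. Let $\Ch\ge1$ be the number of jump-outs. For $1\le j\le\Ch+1$, let $\sigma_j\subseteq U$ be the occupied part of $U$ after the $j$th weak stabilization.

The sequence $(\sigma_j)$ does not depend on the sleep instructions at $x$. Given this sequence, the jump-outs independently begin with a sleep instruction with probability $\ls$. The ordinary stabilization stops at the first such instruction if there is one, and otherwise agrees with the strong stabilization; see \cite[Lemma~8]{KM}. Thus, for $A\subseteq U$,
\begin{align}
\mu_Q(S=A\cup\{x\})&=\sum_{j\ge1}\ls\lj^{j-1}\,\P(\Ch\ge j,\ \sigma_j=A),\label{eq:occ}\\
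\mu_Q(S=A)&=\E\big[\lj^{\Ch};\ \sigma_{\Ch+1}=A\big].\label{eq:emp}
\end{align}
In particular, $\mu_Q(x\notin S)\le\lj$.

\subsection{Turning a site into a sink}

\begin{lemma}\label{lem:sink}
For every $A\subseteq U=V\setminus\{x\}$,
\begin{equation}\label{eq:key}
\sum_{j\ge1}\P(\Ch\ge j,\ \sigma_j=A)\le G_Q(x,x)\,\mu_{Q_U}(S=A).
\end{equation}
Consequently,
\begin{align}
\mu_Q(S=A\cup\{x\})&\le\ls\,G_Q(x,x)\,\mu_{Q_U}(S=A),\label{eq:sink1}\\
\mu_{Q^U}(S=A)&\le G_Q(x,x)\,\mu_{Q_U}(S=A).\label{eq:sink2}
\end{align}
\end{lemma}

\begin{proof}
For $m\ge0$, consider the following experiment, run with the given stacks. Start with $\one_U$, and release $m$ extra particles from $x$ according to the first $m$ jump instructions at $x$. Then stabilize $U$, removing every particle that arrives at $x$. Let $\tau_m\subseteq U$ be the final occupied set. Let $a_m$ be the number of arrivals at $x$, including jumps from $x$ to itself.

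Suppose that $j\le\Ch$, and that $m$ jumps have been made from $x$ by the end of the $j$th weak stabilization. The topplings made in $U$ so far remain legal if those $m$ particles are released at the outset, and they stabilize $U$. By the abelian property, $\sigma_j=\tau_m$, and $x$ holds $1+a_m-m$ particles. Since $x$ holds exactly one particle, $a_m=m$. Different values of $j$ give different values of $m$, because each jump-out uses a jump instruction. So the left side of \eqref{eq:key} is at most
\begin{equation}\label{eq:summ}
\sum_{m\ge0}\P(a_m=m,\ \tau_m=A).
\end{equation}

Now fix $m$ and run the experiment in a different order. First follow each extra particle until it arrives at $x$ or is killed. This is legal because $U$ is full. The number $K_m$ of these particles that are killed is binomial with parameters $m$ and $p=1/G_Q(x,x)$. What remains is $\one_U$ with fresh instructions. Hence $(a_m,\tau_m)$ has the law of $(m-K_m+a_0,\tau_0)$, with $K_m$ independent of $(a_0,\tau_0)$. For every $b\ge0$ we have $\sum_m\P(K_m=b)=1/p$, this being the mean time that a Bernoulli counting process spends at level $b$. Therefore \eqref{eq:summ} equals
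\[
\sum_{b\ge0}\P(a_0=b,\ \tau_0=A)\sum_{m\ge0}\P(K_m=b)=G_Q(x,x)\,\P(\tau_0=A).
\]
Since $\tau_0$ has law $\mu_{Q_U}$, this proves \eqref{eq:key}. Inequality \eqref{eq:sink1} now follows from \eqref{eq:occ}. Inequality \eqref{eq:sink2} follows by keeping only the term $j=1$ and using Lemma~\ref{lem:trace}(a).
\end{proof}

\begin{corollary}\label{cor:det}
For every $A\subseteq V$, \ $\mu_Q(A\subseteq S)\le\ls^{|A|}\det\big(G_Q(x,y)\big)_{x,y\in A}$.
\end{corollary}

\begin{proof}
Remove the sites of $A$ one at a time, applying \eqref{eq:sink1} at each step. By Cramer's rule, for $x\in W\subseteq V$,
\begin{equation}\label{eq:cramer}
G_{Q_W}(x,x)=\frac{\det(I-Q_{W\setminus\{x\}})}{\det(I-Q_W)}.
\end{equation}
The product of the Green's functions thus telescopes to $\det(I-Q_{V\setminus A})/\det(I-Q)$. By Jacobi's identity for complementary minors, this is the stated determinant.
\end{proof}

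\subsection{Decoupling into cells}

Let $P$ be simple random walk on $\Z^d$. Fix a \emph{cell} $\Lambda=\{1,\dots,\ell-1\}^d$ and a \emph{core} $U\subseteq\Lambda$. For $N\ge1$, let $V=\{1,\dots,N\ell-1\}^d$, and let $D$ be the set of sites of $V$ with some coordinate divisible by $\ell$. Then $V\setminus D$ consists of $N^d$ non-adjacent translates of $\Lambda$. Let $\cU$ be the union of their cores. List the sites of $D$ as $x_1,x_2,\dots$, put $V_i=V\setminus\{x_1,\dots,x_{i-1}\}$, and define
\begin{equation}\label{eq:Gamma}
\Gamma_N=\prod_{i=1}^{|D|}\frac{G_{V_i}(x_i,x_i)}{G_{V_i\setminus\cU}(x_i,x_i)}.
\end{equation}

\begin{prop}\label{prop:cells}
Suppose that $\Gamma_N\le\gamma^{N^d}$ for all $N$. Suppose also that the kernel $(P_\Lambda)^U$ satisfies $\mu_{(P_\Lambda)^U}(H<k)\le p$, where $k>0$ and $0<p<1$. Then
\[
1-\rc(\Z^d,\lambda)\ge\frac k{\ell^d}\Big(1-\frac{\log(2\gamma)}{\log(1/p)}\Big).
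\]
\end{prop}

\begin{proof}
Let $Q$ be the trace of $P_{V_i}$ on $\cU\cup\{x_i\}$, so that $1-Q(x_i,x_i)=1/G_{V_i\setminus\cU}(x_i,x_i)$. Define $\tilde Q$ by deleting the loop at $x_i$ and dividing the rest of that row by $1-Q(x_i,x_i)$. This changes neither the trace on $\cU$ nor the restriction to $\cU$, so
\[
\tilde Q^{\cU}=(P_{V_i})^{\cU},\qquad \tilde Q_{\cU}=(P_{V_{i+1}})^{\cU},\qquad
G_{\tilde Q}(x_i,x_i)=\frac{G_{V_i}(x_i,x_i)}{G_{V_i\setminus\cU}(x_i,x_i)}.
\]
Applying \eqref{eq:sink2} to $\tilde Q$ for each $i$ gives the inequality between measures
\[
\mu_{(P_V)^{\cU}}\le\Gamma_N\,\mu_{(P_{V\setminus D})^{\cU}}.
\]
The last measure is a product of $N^d$ copies of $\mu_{(P_\Lambda)^U}$. With $t=k^{-1}\log(1/p)$, each copy satisfies $\E e^{-tH}\le p+e^{-tk}=2p$. By Lemma~\ref{lem:trace}(c) and Jensen's inequality,
\[
\exp(-t\,\E_{P_V}H)\le\E_{(P_V)^{\cU}}\,e^{-tH}\le(2\gamma p)^{N^d}.
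\]
Take logarithms, let $N\to\infty$, and apply Proposition~\ref{prop:link}.
\end{proof}

\section{Proofs in the low-sleep-rate regime}\label{sec:low}

\begin{proof}[Proof of Theorem~\ref{thm:low}]
(i) Let $V$ be a cube and put $s=t\ls$. By Jensen's inequality, Corollary~\ref{cor:det}, and the expansion of a determinant in principal minors,
\[
(1+t)^{\E_{P_V}|S|}\le\E_{P_V}(1+t)^{|S|}=\sum_{A\subseteq V}t^{|A|}\mu_{P_V}(A\subseteq S)\le\det(I+sG_V).
\]
The right side equals $\det((1+s)I-P_V)/\det(I-P_V)$. For $u>0$,
\[
\frac d{du}\log\det\big((1+u)I-P_V\big)=\sum_{n\ge0}(1+u)^{-n-1}\tr\big((P_V)^n\big)\le|V|\,\frac{q(u)}u.
\]
Integrating gives $\log(1+t)\,\E_{P_V}|S|\le|V|\int_0^sq(u)u^{-1}du$, and Proposition~\ref{prop:link} completes the proof.

(ii) On $\Z^2$ we have $\P(X_{2n}=0)\sim1/(\pi n)$, so $q(u)\sim\pi^{-1}u\log(1/u)$ as $u\to0$. The lower bound is then \eqref{eq:KMlow}. For fixed $t$, part (i) gives
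\[
\limsup_{\lambda\to0}\frac{\rc(\Z^2,\lambda)}{\lambda\log(1/\lambda)}\le\frac t{\pi\log(1+t)}.
\]
Now let $t\downarrow0$.
\end{proof}

\section{Proofs in the high-sleep-rate regime}\label{sec:high}

\subsection{Proof of Theorem~\ref{thm:d2}}

\subsubsection{The carpet procedure}

We need the one-point and two-point functions of the holes. Part (a) below is the carpet bound of \cite{KM}. To get (b) and (c), we continue the procedure after the particle has escaped from the carpet.

\begin{lemma}\label{lem:carpet}
Let $x\in B\subseteq V$ and $W=V\setminus B$. Put $g=G_{Q_B}(x,x)$, $G=G_Q(x,x)$ and $\beta=|B|\lj$, and assume $\beta\le1$. Then
\begin{enumerate}[label=(\alph*)]
\item $\mu_Q(x\notin S)\le\lj(g^{-1}+\beta)$;
\item $\mu_Q(x\notin S)\ge\lj\,g^{-1}(1-\beta)^2(2-G/g)$;
\item $\mu_Q(x\notin S,\,y\notin S)\le\lj\,g^{-1}\mu_{Q^W}(y\notin S)+4\beta\lj^2$ for $y\in W$.
\end{enumerate}
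Moreover, $\mu_Q(x\notin S,\,y\notin S)\le\lj^2$ for every $y\ne x$.
\end{lemma}

\begin{proof}
We begin the strong stabilization of $\one_V$ with respect to $x$ as follows. Steps 3--5 are performed only on $A_1$, and steps 4--5 only on $A_1\cap A_2$.
\begin{enumerate}
\item Weakly stabilize with respect to $B$. The occupied set $\sigma\subseteq W$ has law $\mu_{Q^W}$.
\item Topple each site of $B\setminus\{x\}$ once. Let $A_1$ be the event that all these instructions are sleep instructions. Then $\P(A_1^c)\le\beta-\lj$. On $A_1$, the first weak stabilization with respect to $x$ is complete.
\item Perform the jump-out, and follow the particle until it returns to $x$ or leaves $B$. Let $A_2$ be the event that it leaves $B$, so that $\P(A_2\mid A_1)=1/g$. Let $Z$ be the site where it lands, or a cemetery point if it is killed.
\item Stabilize $W$, following every particle that enters $B$ until it leaves $B$. Let $\sigma'\subseteq W$ be the resulting occupied set, and let $M$ be the number of visits to $x$ in this step.
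\item Topple once each site of $B\setminus\{x\}$ that holds an active particle. Let $A_3$ be the event that all these instructions are sleep instructions. Its conditional probability is at least $1-\beta$. On $A_3$, the strong stabilization is complete and $\sigma_{\Ch+1}\cap W=\sigma'$.
\end{enumerate}
Steps 2 and 3 use fresh instructions in $B$ only, so their outcomes are independent of $\sigma$. By Lemma~\ref{lem:trace}(b) for $Q^W$, the set $\sigma'$ has law $\mu_{Q^W}$ given $A_1\cap A_2$. If the particle returns in step 3, then $\Ch\ge2$. Hence
\begin{equation}\label{eq:Ch1}
\{\Ch=1\}\subseteq A_1^c\cup(A_1\cap A_2).
\end{equation}

(a) By \eqref{eq:emp} and \eqref{eq:Ch1}, $\mu_Q(x\notin S)\le\lj(\beta-\lj+g^{-1})+\lj^2$.

(b) We first compute the mean of $M$, by the argument behind Dhar's formula for sandpiles \cite{Dh}. For $z\in W$, count the jumps from $x$ in the weak stabilization of $\one_V+\delta_z$ with respect to $B$. Let $M_0$ be the corresponding count for $\one_V$, which has finite mean. If the extra particle is added last, the count is $M_0$ plus a variable with the law of $M$ given $Z=z$. If the extra particle is first followed until it is killed, the count has mean $G_Q(z,x)+\E M_0$. So the mean of $M$ given $Z=z$ is $G_Q(z,x)$.

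Given $A_1\cap A_2$, the point $Z$ has the exit distribution from $B$ of a walk started at $x$. The strong Markov property therefore gives $\E[M\mid A_1\cap A_2]=G-g$. The first particle to reach $x$ in step 4 visits it $g$ times on average before leaving $B$. Consequently
\[
\P(M\ge1\mid A_1\cap A_2)\le(G-g)/g.
\]
On $A_1\cap A_2\cap\{M=0\}\cap A_3$, the second weak stabilization ends with $x$ empty, so $\Ch=1$. Since $\mu_Q(x\notin S)\ge\lj\P(\Ch=1)$, part (b) follows.

(c) Let $Y$ be the event $y\notin\sigma_{\Ch+1}$. If $y$ is occupied at some stopping time of the strong stabilization, then $Y$ has conditional probability at most $\lj$. Indeed, we may hold one particle at $y$ and finish everything else. If that particle is then active, a single sleep instruction ends the process. Used at time zero, this gives $\P(Y)\le\lj$, and the last assertion of the lemma follows from \eqref{eq:emp}. Used after steps 2 and 5, it gives
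\begin{align*}
\P(Y\cap A_1^c)&\le\beta\big(\mu_{Q^W}(y\notin S)+\lj\big)\le2\beta\lj,\\
\P(Y\cap A_1\cap A_2)&\le g^{-1}\big(\mu_{Q^W}(y\notin S)+\beta\lj\big).
\end{align*}
By \eqref{eq:emp}, $\mu_Q(x\notin S,\,y\notin S)\le\lj\P(Y,\,\Ch=1)+\lj^2\P(Y)$. Now use \eqref{eq:Ch1}, $g\ge1$ and $\lj\le\beta$.
\end{proof}

\subsubsection{The holes in one cell}

Fix $0<\delta<1/4$ and set
\[
r=\lfloor\sqrt\lambda/\log^2\lambda\rfloor,\qquad \ell=\lceil\sqrt\lambda\log\lambda\rceil,\qquad w=\lceil\delta\ell\rceil.
\]
At the center of a planar ball or square of radius $R$, the Green's function is $\frac2\pi\log R+O(1)$ \cite{LaL}. So \eqref{eq:KMhigh} with this $r$ gives $1-\rc\le(\pi+o(1))/(\lambda\log\lambda)$. It remains to prove the reverse inequality.

Take the core $U=\{w,\dots,\ell-w\}^2$, and let $Q=(P_\Lambda)^U$. Let $U'$ be the set of $x$ such that $x+\{-r-1,\dots,r+1\}^2\subseteq U$. For $x\in U'$, apply Lemma~\ref{lem:carpet} with $B=B_x=x+\{-r,\dots,r\}^2$. Here $Q_{B_x}=P_{B_x}$, so $g$ does not depend on $x$. Also $g\le G=G_\Lambda(x,x)\le\frac2\pi\log\ell+O(1)$. Thus, uniformly in $x$,
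\[
g\sim G\sim\pi^{-1}\log\lambda,\qquad\beta=O(\log^{-4}\lambda).
\]
Let $H'\le H$ be the number of holes in $U'$, and put
\[
m=\frac{|U'|\lj}g\sim(1-2\delta)^2\,\ell^2\,\frac\pi{\lambda\log\lambda}.
\]
Then $m\to\infty$, and parts (a) and (b) of the lemma give $\E_QH'\sim m$.

Suppose that $B_x$ and $B_y$ are disjoint, and let $W=U\setminus B_x$. The kernel $Q^W$ also agrees with $P$ on $B_y$. Part (c), followed by part (a) for $Q^W$, gives
\[
\mu_Q(x\notin S,\,y\notin S)\le\lj^2(g^{-2}+5\beta)=(1+o(1))\lj^2g^{-2}.
\]
The remaining pairs $x\ne y$ contribute at most $\ell^2(4r+1)^2\lj^2=o(1)$ in total, by the last assertion of the lemma. Hence $\E_Q[H'(H'-1)]\le(1+o(1))m^2$, and Chebyshev's inequality yields
\begin{equation}\label{eq:lln}
\mu_Q\big(H<(1-\delta)m\big)\to0\qquad\text{as }\lambda\to\infty.
\end{equation}

\subsubsection{The cost of decoupling}

For finite $W\subset\Z^2$, let
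\[
L(W)=-\log\det(I-P_W)=\sum_{n\ge1}\frac1n\tr\big((P_W)^n\big).
\]
This is the random walk loop measure of the loops in $W$ \cite[Chapter~9]{LaL}. By \eqref{eq:cramer} and inclusion--exclusion,
\begin{align*}
\log\Gamma_N&=L(V)-L(V\setminus D)-L(V\setminus\cU)+L(V\setminus(D\cup\cU))\\
&=\sum_{x\in V}\sum_{n\ge1}\frac1n\,\P_x\big(X_n=x,\ X[0,n]\subseteq V,\ X[0,n]\text{ meets both $D$ and $\cU$}\big).
\end{align*}
Such a loop has even length $n$ and reaches distance at least $w/2$ from $x$. By time reversal, at the cost of a factor $2$, we may assume that it does so by time $n/2$. The Markov property at that time bounds the probability by $Cn^{-1}e^{-cw^2/n}$, with absolute constants $c,C>0$. Therefore
\[
\log\Gamma_N\le C|V|\sum_{n\ge1}n^{-2}e^{-cw^2/n}\le C'|V|\,w^{-2}\le C'\delta^{-2}N^2.
\]

We can thus apply Proposition~\ref{prop:cells} with $\gamma=e^{C'/\delta^2}$, which does not depend on $\lambda$, and with $k=(1-\delta)m$. By \eqref{eq:lln} we may let $p\to0$ as $\lambda\to\infty$. This gives
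\[
\liminf_{\lambda\to\infty}\ \lambda\log\lambda\,\big(1-\rc(\Z^2,\lambda)\big)\ge(1-\delta)(1-2\delta)^2\pi.
\]
Letting $\delta\downarrow0$ proves Theorem~\ref{thm:d2}.\qed

\subsection{Proof of Theorem~\ref{thm:d1}}

Put $\theta=e^{-2\lambda}$ and $z=1-\theta$, so that
\begin{equation}\label{eq:series}
2\lambda=\sum_{r\ge1}\frac{z^r}r.
\end{equation}
Given its direction, an excursion of simple random walk reaches a maximal distance $R$ from its starting point that satisfies $\P(R\ge r)=1/r$ for $r\ge1$.

\subsubsection{The upper bound on the critical density}

Let $n=\lceil12/\theta\rceil$, so that $K=n\theta\in[12,13]$. We use Proposition~\ref{prop:cells} with $\ell=3n$ and $U=\{n+1,\dots,2n\}$.

List $D$ from left to right. With sinks at distances $a$ and $b$ on the two sides of a site, the Green's function at that site is $2ab/(a+b)$. So each numerator in \eqref{eq:Gamma} is at most $6n$, and each denominator equals $2n(n+1)/(2n+1)\ge n$. We may therefore take $\gamma=6$. We claim that
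\begin{equation}\label{eq:full}
\mu_{(P_\Lambda)^U}(H=0)\le\tfrac1{144}.
\end{equation}
Given this, the proposition with $k=1$ and $p=1/144$ yields $1-\rc\ge1/(6n)\ge\theta/78$.

To prove \eqref{eq:full}, always topple the leftmost active particle, and after a jump follow it until it returns or is killed. Until a particle is killed, the state between excursions is as follows: for some $k$, the first $k$ sites of $U$ hold sleeping particles and the others hold active ones. We generate the moves from independent Poisson clocks and independent excursions on $\Z$.
\begin{itemize}
\item At rate $\lambda$ the particle falls asleep, and $k$ becomes $k+1$.
\item At rate $1/2$ it makes a left excursion, and $k$ becomes $(k-R)^+$.
\item At rate $1/2$ it makes a right excursion, and $k$ is unchanged.
\end{itemize}
Let $(k_t)$ be the Markov chain started at $0$ and defined by these rules, ignoring killing. Let $\tau$ be its hitting time of $n$. A right excursion with $R\ge2n$ is always killed. The time $T$ of the first such excursion is exponential with mean $4n$, and $H=0$ implies $\tau<T$.

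Define $f(k)=2(z^{-k}-1)$ and $F(k)=\sum_{j=0}^{k-1}f(j)$. By \eqref{eq:series}, the generator $\mathcal L$ of $(k_t)$ satisfies
\begin{align*}
\mathcal LF(k)&=\lambda f(k)-\frac12\sum_{r=1}^k\frac{f(k-r)}r
=\sum_{r=1}^k\frac{1-z^r}r+(1-z^k)\sum_{r>k}\frac{z^{r-k}}r\\
&\le k\theta+k\theta\cdot\frac1{(k+1)\theta}\le K+1
\end{align*}
for $0\le k<n$. Since $F\ge0$ and $F(0)=0$, Dynkin's formula gives
\[
F(n)\,\P(\tau<T)\le\E F(k_{\tau\wedge T})\le(K+1)\,\E T\le56n.
\]
On the other hand, $z^{-1}\ge e^\theta$ and $e^\theta-1\le2\theta$, so
\[
F(n)\ge2\,\frac{e^K-1}{e^\theta-1}-2n\ge n\Big(\frac{e^K-1}K-2\Big)\ge13000\,n.
\]
As $56/13000<1/144$, this proves \eqref{eq:full}.

\subsubsection{The lower bound on the critical density}

Fix $0<\rho<1-e^{-2\lambda}$. We show that the i.i.d.\ Bernoulli configuration of density $\rho$ fixates.

Let $\nu$ be the Bernoulli product measure on $\{0,1\}^{\Z}$ with density $\rho$, conditioned on having a particle at the origin. We run an auxiliary procedure on a sample of $\nu$. Label the particles by $\Z$ from left to right, with label $0$ at the origin, and write $x_i$ for the current position of particle $i$. The procedure keeps a \emph{pointer} $k$, initially $0$. Particles with label less than $k$ are asleep, and all others are active. Let $a\ge1$ be the distance from $x_k$ to the nearest empty site on its left. One step consists of toppling $x_k$ and continuing according to the instruction found.

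\begin{itemize}
\item \emph{Sleep.} The pointer becomes $k+1$.
\item \emph{Right jump.} Follow the particle, by acceptable topplings, until it returns. It meets only active particles and empty sites, so the configuration and the pointer are unchanged.
\item \emph{Left jump.} Follow the particle until it returns or reaches the empty site $x_k-a$.
\begin{itemize}
\item For each $1\le r<a$, with probability $1/(r(r+1))$ it returns with leftmost position $x_k-r$. The pointer becomes $k-r$.
\item With probability $1/a$ it fills the empty site. After relabeling in order, particles $k-a+1,\dots,k$ have each moved one step left, and all of them are active. The pointer becomes $k-a+1$.
\end{itemize}
\end{itemize}
Let $k_t$ be the pointer after $t$ steps. Let $\omega_t\in\{0,1\}^{\Z}$ be the occupation pattern at that time, translated so that particle $k_t$ is at the origin. Then $(\omega_t)$ is a Markov chain.

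\begin{lemma}\label{lem:stationary}
The measure $\nu$ is stationary for $(\omega_t)$.
\end{lemma}

\begin{proof}
We check each type of instruction separately. A right jump does nothing. A sleep instruction recenters at the next particle, which preserves $\nu$ because the gaps between particles are i.i.d.

For a left jump, let $b\ge1$ be the distance from the origin to the nearest empty site on its right. Recentering at $-r$ maps $\nu$ restricted to $\{a>r\}$ to $\nu$ restricted to $\{b>r\}$. Exchanging the values at $0$ and $-r$, and then recentering at $-r$, maps $\nu$ restricted to $\{a=r\}$ to $\nu$ restricted to $\{b=r\}$. On their respective domains, these maps are applied with probabilities $1/(r(r+1))$ and $1/r$. So the image of $\nu$ has density
\[
\sum_{r=1}^{b-1}\frac1{r(r+1)}+\frac1b=1
\]
with respect to $\nu$.
\end{proof}

The increments of $(k_t)$ therefore form a stationary sequence. A left jump lowers the pointer by $\min(R,a-1)$, and $\nu(a>r)=\rho^r$. So the increments are integrable, with mean
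\[
\ls-\frac{\lj}2\sum_{r\ge1}\frac{\rho^r}r=\lj\Big(\lambda+\frac12\log(1-\rho)\Big)>0.
\]
By the ergodic theorem, $k_t/t$ converges to a limit with positive mean, so $k_t\to\infty$ with positive probability. On that event, $(k_t)$ attains its minimum for a last time. Hence there is a deterministic $s$ such that, with positive probability, $k_t>k_s$ for all $t>s$ and $k_t\to\infty$. By stationarity, the event
\[
E=\{k_t\ge1\text{ for all }t\ge1,\text{ and }k_t\to\infty\}
\]
has positive probability.

On $E$, the first step puts particle $0$ to sleep. No later step sends a particle to the origin, since that would make the pointer at most $0$. The later steps thus form an acceptable sequence of topplings for the initial configuration on $\{1,2,\dots\}$, and this sequence never uses a left jump at site $1$. As soon as $k_t>n$, it has stabilized $\{1,\dots,n\}$. By least action, $E$ implies the event
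\[
E^+=\{\text{for every $n$, the stabilization of $\{1,\dots,n\}$ sends no particle to $0$}\}.
\]
This event depends only on the configuration and the instructions at positive sites. It therefore has positive probability under the unconditioned Bernoulli measure as well.

The event $E^+$, its mirror image $E^-$, and the event that the origin is initially empty are independent, and each has positive probability. When all three occur, the origin is not toppled in the stabilization of $\{-n,\dots,n\}$ for any $n$. So the system fixates almost surely, and $\rho\le\rc$. Letting $\rho\uparrow1-e^{-2\lambda}$ completes the proof of Theorem~\ref{thm:d1}.\qed

\end{document}
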